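\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\atplus}{\widetilde{\mathbf{A}}^+}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{B}^{\mathrm{b}}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bmax}{\mathbf{B}_{\mathrm{max}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RT}{\widetilde{\mathcal{R}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\GL}{\mathrm{GL}}
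\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{$B$-pairs and $(\varphi,\Gamma)$-modules on a single annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Berger's equivalence between $B$-pairs and
$(\varphi,\Gamma)$-modules over the Robba ring. We work with matrices on one
annulus with irrational radii. The functions on a boundary circle then form a
field, and Gaussian elimination takes the place of slope theory and of the
geometry of the Fargues--Fontaine curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose
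residue field $k$ is perfect of characteristic $p>0$, let $K_0=W(k)[1/p]$, and
let $G_K$ be the absolute Galois group of $K$. The category of $p$-adic
representations of $G_K$ has two well known enlargements. One consists of the
$(\phi,\Gamma)$-modules over the Robba ring
$\RR_K=\BB^\dagger_{\mathrm{rig},K}$. The other consists of the $B$-pairs, which
are representations of $G_K$ over $\be=\BB_{\mathrm{cris}}^{\phi=1}$ endowed with
an invariant $\bdr^+$-lattice. Berger defined functors in both directions and
proved the following result \cite[Th\'eor\`eme A]{Ber08}, of which this article
gives a new proof.

\begin{theoA}
The functors $\DD\mapsto W(\DD)$ and $W\mapsto\DD(W)$ are quasi-inverse
equivalences between the $(\phi,\Gamma)$-modules over $\RR_K$ and the $B$-pairs.
\end{theoA}

The proof in \cite{Ber08} combines the Tate--Sen method with several theorems of
Kedlaya \cite{Ked05}: the extended Robba ring
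$\RT=\widetilde{\BB}^\dagger_{\mathrm{rig}}$ is a B\'ezout domain, its
$\phi$-modules have a Dieudonn\'e--Manin decomposition, and vector bundles on a
half-open annulus are free. Today one usually views both categories as
equivariant vector bundles on the Fargues--Fontaine curve (see \cite{FF18},
\cite[Theorem 9.5.8]{KL15} and, for the descent, \cite{Por24}). Slopes can then
be avoided, but one needs the theory of vector bundles on the curve, the
ampleness of $\mathcal{O}(1)$ (\cite[\S 6]{KL15}, \cite[Theorem II.2.6]{FS21})
and the fact that $\be$ is principal.

None of these structure theorems is used below. Write $\RT^J$ and $\RR_K^J$ for
the versions of $\RT$ and $\RR_K$ on the annulus given by an interval $J$. The
interval $I=[r,pr]$ is a fundamental domain for Frobenius, so we may think of a
$\phi$-module as a matrix $P$ on the circle $\{pr\}$, taken up to
$P\mapsto U^{-1}P\phi(U)$ with $U$ invertible on $I$. The structure theorems are
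replaced by the following statement.

\begin{theoB}
Let $r$ be irrational and large enough, and let $I=[r,pr]$.
\begin{enumerate}
\item If $P\in\GL_d(\RT^{\{pr\}})$, then $U^{-1}P\phi(U)=1$ for some
$U\in\GL_d(\RT^I[1/t])$.
\item If $P\in\GL_d(\RR_K^{\{pr\}})$, then
$V^{-1}P\phi(V)\in\GL_d(\RR_K^{[pr,\infty[})$ for some $V\in\GL_d(\RR_K^I)$.
\end{enumerate}
\end{theoB}

Each part takes about half a page. Since $r$ is irrational, $\RT^{\{pr\}}$ and
$\RR_K^{\{pr\}}$ are fields, so that $P$ is a product of elementary matrices up
to its determinant. An elementary matrix remains invertible however we
approximate its entry. In (1), the poles allowed at $t=0$ let us approximate
this entry on one boundary circle while making it small on the other, and $P$
becomes close to $1$. In (2), we approximate it by a Laurent polynomial. The
same iteration finishes both proofs.

Part (1) attaches a $B$-pair to a $(\phi,\Gamma)$-module. In the other
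direction, $t$ has only one zero on $I$, so the lattice of a $B$-pair is
accounted for by one triangular matrix. We descend to $\RR_K^I$ and apply part
(2); no gluing of modules takes place.

Several of the ingredients are borrowed. The functors are Berger's. The use of a
fundamental annulus is standard (\cite[\S 6.1]{KL15}, \cite[\S II.2]{FS21}), and
the fact that an irrational circle gives a field is in \cite[\S 2.5]{FF18}.
Approximating a matrix and then correcting it by iteration is the method of
Cartan's lemma. Kedlaya used it, with elementary matrices, over Robba rings
\cite[\S 6]{Ked04}, and Frobenius matrices are improved by iteration in
\cite{Ked04,HP04,KL15}. The descent in \S\ref{subH} and \S\ref{subGamma} is the
argument of Tate, Sen and Cherbonnier--Colmez \cite{Tat67,Sen80,CC98} (see also
\cite{BC08,Col08,Ked15}). We prove it in full, with one estimate shortened by the
irrationality of $r$. As far as we know, what is new is the direct proof of
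Theorem B and the reduction of Theorem A to it. The results that we quote are
the basic properties of period rings recalled in \S\ref{subrings} and
\S\ref{subrobba}; the Cherbonnier--Colmez theorem is not among them.

\section{Background and complements}

This section fixes the notation and proves some lemmas on the rings involved.
The norm of a matrix is the maximum of the norms of its entries.

\subsection{The rings $\RT^J$}\label{subrings}

For the facts stated before Lemma \ref{glue}, see \cite{Fon94},
\cite[\S\S 1--2]{Ber02} and \cite[Chapter 1]{FF18}. If $L/K_0$ is finite, let
$H_L\subset G_L$ be the kernel of the cyclotomic character $\chi$, and let
$\Gamma_L=G_L/H_L$. Let $\et$ be the tilt of $\Cp=\widehat{\overline{K}}$, and
let $\eps=(1,\zeta_p,\dots)\in\et$. The field $\et$ is algebraically closed. It
is the completion of a separable closure of $k(\!(\eps-1)\!)$, whose Galois group
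is $H_{K_0}$, and $\et^{H_{K_0}}$ is the completed perfection of
$k(\!(\eps-1)\!)$. We normalize the valuation $v$ of $\et$ by $v(\eps-1)=1$; its
value group is $\QQ$.

Let $\atplus=W(\et^+)$ and $\bb=\atplus[1/p,1/[\eps-1]]$. For each real $s>0$,
the formula
\[ \Bigl|\sum_i p^i[x_i]\Bigr|_s=\max_i\,p^{-i-v(x_i)/s} \]
defines a multiplicative norm on $\bb$, and $|\phi(x)|_{ps}=|x|_s$. If
$J=[a,b]$, let $\RT^J$ be the completion of $\bb$ for
$|\cdot|_J=\max(|\cdot|_a,|\cdot|_b)=\sup_{s\in J}|\cdot|_s$. The group
$G_{K_0}$ acts continuously and isometrically on $\RT^J$, the Teichm\"uller map
is continuous, and $\phi:\RT^J\to\RT^{pJ}$ is a bijective isometry. We put
$\RT^J_L=(\RT^J)^{H_L}$, $\RT^{[r,\infty[}=\varprojlim_s\RT^{[r,s]}$ and
$\RT=\bigcup_r\RT^{[r,\infty[}$.

Let $X=[\eps]-1$, $Q_n=\phi^n(X)/\phi^{n-1}(X)$,
$t=\log(1+X)=X\prod_{n\geq1}Q_n/p$ and $r_n=p^{n-1}(p-1)$. The map
$\theta\circ\phi^{-n}:\atplus\to\mathcal{O}_{\Cp}$ is onto, with kernel $(Q_n)$.
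If $r_n\in J$, then $\phi^{-n}:\bb\to\bdr^+$ extends continuously to an
equivariant map $\iota_n:\RT^J\to\bdr^+$. We have
$\iota_{n+1}\circ\phi=\iota_n$ and $\iota_n(t)=t/p^n$, and $\iota_n(\bb)$ is
$t$-adically dense in $\bdr^+$. The ring $\bmax^+$ is the completion of
$\atplus[1/p]$ for $|\cdot|_{r_0}$, embedded in $\bdr^+$ by $\iota_0$. Finally,
$\be=\bigcup_{j\geq1}t^{-j}(\bmax^+)^{\phi=p^j}$, with the inductive limit
topology.

Three estimates follow from the definitions. If $s>1$, then
$|X-[\eps-1]|_s\leq p^{-1}<p^{-1/s}$, so $|X|_s=p^{-1/s}$, and $X$ is a unit of
$\RT^J$ when $J\subset\left]1,\infty\right[$. Next, $Q_n$ is an Eisenstein
polynomial in $X$ of degree $r_n$ and constant term $p$ for $n\geq1$, so for
$s>1$
\begin{equation}\label{eqQ}
|Q_n/p-1|_s<1\ \text{ if }s<r_n,\qquad
|Q_n/X^{r_n}-1|_s<1\ \text{ if }s>r_n.
\end{equation}
Lastly, write $x\in\bb$ as $x^++x^-$, where $x^+$ collects the terms $p^i[x_i]$
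with $v(x_i)\geq0$. Then
\begin{equation}\label{eqpm}
|x^+|_s\leq|x|_b\ \text{ if }s\leq b,\qquad
|x^-|_s\leq|x|_b\ \text{ if }s\geq b.
\end{equation}

\begin{lemm}\label{glue}
The restriction maps $\RT^J\to\RT^{J'}$, for $J'\subset J$, are injective. If
$a\leq b\leq c$, then $\RT^{[a,b]}\cap\RT^{[b,c]}=\RT^{[a,c]}$ inside
$\RT^{\{b\}}$.
\end{lemm}

\begin{proof}
For $x\in\bb$, the function $s\mapsto|x|_s$ is continuous, and
$|x|_s\leq|x|_a^\lambda|x|_b^{1-\lambda}$ when $1/s=\lambda/a+(1-\lambda)/b$ and
$0<\lambda<1$. Both properties pass to $x\in\RT^J$. So if $|x|_s$ vanishes at
one point of $J$, it vanishes on $J$.

Let $x\in\RT^{[a,b]}$ and $y\in\RT^{[b,c]}$ agree on $\{b\}$. Write them as
limits of $x_n,y_n\in\bb$, and put $z_n=x_n-y_n$. By \eqref{eqpm}, the sequence
$x_n-z_n^+=y_n+z_n^-$ tends to $x$ on $[a,b]$ and to $y$ on $[b,c]$.
\end{proof}

\begin{lemm}\label{field}
If $s$ is irrational, every nonzero element of $\RT^{\{s\}}$ has the form
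$p^i[x](1+h)$ with $|h|_s<1$. In particular, $\RT^{\{s\}}$ is a field.
\end{lemm}

\begin{proof}
By density, it suffices to treat a finite sum $\sum p^i[x_i]$. Its nonzero terms
have distinct norms, because $v(x_i)\in\QQ$ and $s\notin\QQ$. Factor out the
largest one.
\end{proof}

\begin{lemm}\label{poles}
Let $J\subset\left]1,\infty\right[$ be a compact interval. Multiplication by $t$
is a closed embedding of $\RT^J$ in itself. An element $x\in\RT^J[1/t]$ lies in
$\RT^J$ if and only if $\iota_n(x)\in\bdr^+$ whenever $r_n\in J$.
\end{lemm}

\begin{proof}
The first assertion holds for $t$ and for each $Q_n$, since the norms
$|\cdot|_s$ are multiplicative. Let $r_n\in J$, and let $x=\lim x_j\in\RT^J$,
with $x_j\in\bb$, be killed by $\theta\circ\iota_n$. Then
$\theta\circ\iota_n(x_j)\to0$. After correcting the $x_j$ by elements of
$\atplus$ that tend $p$-adically to $0$, we may assume that
$\theta\circ\iota_n(x_j)=0$. Thus $x_j\in Q_n\bb$ and $x\in Q_n\RT^J$. As
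$\theta\circ\iota_m(Q_n)\neq0$ for $m\neq n$, an element killed by all the
$\theta\circ\iota_n$ with $r_n\in J$ is divisible by $\prod_{r_n\in J}Q_n$. By
\eqref{eqQ}, this product is $t$ times a unit. The lemma follows by induction on
the power of $t$ in the denominator.
\end{proof}

\begin{lemm}\label{lembe}
We have $\be=\RT[1/t]^{\phi=1}$, and every $\iota_n$ restricts to the usual
inclusion $\be\subset\bdr$. Let $I=[r,pr]$. A map $f:G_K\to\be$ is continuous if
and only if $t^jf$ is a continuous map $G_K\to\RT^I$ for some $j\geq1$.
\end{lemm}

\begin{proof}
Let $j\geq1$, and let $x\in\RT^{[s,ps]}$ satisfy $\phi(x)=p^jx$ on $\{ps\}$. By
Lemma \ref{glue}, the elements $p^{-jn}\phi^n(x)$, $n\in\ZZ$, glue. So $x$ extends
to every interval, and $|x|_{pa}=p^j|x|_a$ for all $a>0$. The space of such $x$
is therefore $\RT^{\phi=p^j}$ for every $s$, and the norms $|\cdot|_{[s,ps]}$ are
all equivalent on it.

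By \eqref{eqpm}, $\bmax^+$ is the closure of $\atplus[1/p]$ in
$\RT^{[r_0/p,r_0]}$. Given $x$ as above, choose $x_n\in\bb$ with
$|x-x_n|_{[r_0/p^n,r_0]}\to0$. Then
$|x_n^-|_{[r_0/p,r_0]}\leq|x_n|_{r_0/p^n}\to0$, so $x=\lim x_n^+\in\bmax^+$.
Hence $(\bmax^+)^{\phi=p^j}=\RT^{\phi=p^j}$ as Banach spaces. This gives the
first sentence, since $\iota_n=\iota_0\circ\phi^{-n}$. It also shows that the
inductive limit defining $\be$ is strict, so that each compact subset of $\be$
lies in one step, with the induced topology.
\end{proof}

\subsection{The Robba ring and its $(\phi,\Gamma)$-modules}\label{subrobba}

We recall the description of the overconvergent rings (see
\cite[\S 1.3]{Ber02} and \cite[\S 7]{Col08}). There are $G_{K_0}$-stable
subrings $\BB^{\dagger,r}\subset\RT^{[r,\infty[}$, increasing with $r$, such that
$\phi(\BB^{\dagger,r})\subset\BB^{\dagger,pr}$. Put
$\BB_L^{\dagger,r}=(\BB^{\dagger,r})^{H_L}$ and
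$\BB_L^\dagger=\bigcup_r\BB_L^{\dagger,r}$.
\begin{itemize}
\item[(a)] There are $X_L\in\BB_L^\dagger$, a finite unramified extension
$L_0'/K_0$, an integer $e_L\geq1$ and $r(L)>1$ with the following property. If
$r\geq r(L)$, then $\BB_L^{\dagger,r}$ consists of the series
$f=\sum_{i\in\ZZ}a_iX_L^i$, with $a_i\in L_0'$ bounded, that converge for
$p^{-1/e_Lr}\leq|X_L|<1$, and $|f|_s=\max_i|a_i|p^{-i/e_Ls}$ for $s\geq r$. For
$L=K_0$, we can take $X_L=X$, $L_0'=K_0$ and $e_L=1$.
\item[(b)] If $L\subset L'$, then $\BB^\dagger_{L'}/\BB^\dagger_L$ is a field
extension of degree $[H_L:H_{L'}]$, whose embeddings are given by the elements
of $H_L/H_{L'}$.
\end{itemize}

For $J\subset[r(L),\infty[$, let $\RR_L^J$ be the closure of
$\BB_L^{\dagger,\min J}$ in $\RT^J$. By (a), it is the ring of Laurent series that
converge on the corresponding annulus. The gluing property of Lemma \ref{glue} is
clear for these rings. If $J$ is compact, then $\RR_L^J$ is a principal ideal
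domain, by Weierstrass preparation \cite[Proposition 8.3.2]{Ked10}. If $s$ is
irrational, a nonzero element of $\RR_L^{\{s\}}$ has a single dominant monomial,
so $\RR_L^{\{s\}}$ is a field. The Robba ring is
$\RR_K=\bigcup_r\RR_K^{[r,\infty[}$.

In the situation of (b), let $\Tr=\sum_{\tau\in H_L/H_{L'}}\tau$, and let
$(b_i)$ and $(b_i^*)$ be bases of $\BB^\dagger_{L'}/\BB^\dagger_L$ that are dual
for $\Tr$. Then $\sum_ib_i\tau(b_i^*)$ is $1$ if $\tau\in H_{L'}$ and $0$
otherwise. Suppose that $\min J$ is large enough for $\RR_{L'}^J$ to contain
these bases. In any $\RT^J$-module with a semilinear action of $H_L$, an element
$x$ fixed by $H_{L'}$ is then uniquely of the form
\begin{equation}\label{eqtrace}
x=\sum_ib_ix_i\quad\text{with $x_i$ fixed by $H_L$, namely }x_i=\Tr(b_i^*x).
\end{equation}
Since $\Tr(\RR_{L'}^J)\subset\RR_L^J$ by continuity, we get topological direct
sums $\RT^J_{L'}=\bigoplus b_i\RT_L^J$ and $\RR^J_{L'}=\bigoplus b_i\RR_L^J$,
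and $\RR_{L'}^J\cap\RT_L^J=\RR_L^J$.

\begin{defi}
A \emph{$(\phi,\Gamma)$-module} is a finite free $\RR_K$-module with a
semilinear map $\phi$ that sends bases to bases, and a continuous semilinear
action of $\Gamma_K$ commuting with $\phi$.
\end{defi}

We write a basis as a row $\ee$, and put $\phi(\ee)=\ee P$ and $g(\ee)=\ee G_g$
for $g\in G_K$. Then
\begin{equation}\label{eqcoc}
G_{gh}=G_g\,g(G_h),\qquad G_g\,g(P)=P\,\phi(G_g).
\end{equation}
Continuity has its usual meaning: for $r$ large, $g\mapsto G_g$ is a continuous
map to the Fr\'echet space $\Mat_d(\RR_K^{[r,\infty[})$.

\begin{lemm}\label{spread}
Let $I=[r,pr]$, and let $P$ and $P'$ be invertible matrices over
$\RT^{[pr,\infty[}$. If a matrix $Z$ over $\RT^I$ satisfies $Z=P\phi(Z)P'$ on
$\{pr\}$, then $Z$ has entries in $\RT^{[r,\infty[}$. The same holds with $\RR_K$
in place of $\RT$ throughout, if $r\geq r(K)$. It also holds if $Z$ is allowed a
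power of $t$ as denominator, in both the hypothesis and the conclusion.
\end{lemm}

\begin{proof}
If $Z$ is defined on $[r,p^jr]$, then $P\phi(Z)P'$ is defined on
$[pr,p^{j+1}r]$, and by gluing $Z$ is defined on $[r,p^{j+1}r]$. For the last
assertion, replace $Z$ by $t^iZ$ and $P$ by $p^{-i}P$.
\end{proof}

\subsection{Successive approximation}

The following lemma will be applied three times. Banach spaces are ultrametric
and over $\Qp$.

\begin{lemm}\label{newton}
Let $\mathcal{A}$ be a Banach algebra and $\mathcal{Y}$ a closed subspace. Let
$\mathcal{Z}$ be a Banach space with an inclusion
$\mathcal{Z}\subset\mathcal{A}$ and a linear map
$\sigma:\mathcal{Z}\to\mathcal{A}$, both of norm $\leq1$. Let $C\geq1$ and $c<1$.
Suppose that for every $T\in\mathcal{A}$ there are $y\in\mathcal{Y}$ and
$z\in\mathcal{Z}$, of norm $\leq C|T|$ in these spaces, with
\[ |T-(y+z-\sigma z)|\leq c|T|. \]
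If $E\in\mathcal{A}$ and $|E|<C^{-2}$, then there are $y\in\mathcal{Y}$ and
$z\in\mathcal{Z}$, of norm $\leq C|E|$, with
\[ (1+E)(1+\sigma z)=(1+z)(1+y). \]
\end{lemm}

\begin{proof}
Put $T(y,z)=(1+E)(1+\sigma z)-(1+z)(1+y)$, so that $T(0,0)=E$. Suppose that $y$
and $z$ have norm $\leq C|E|$ and that $T=T(y,z)$ has norm $\leq|E|$. If $y'$ and
$z'$ are given by the hypothesis for $T$, then
\[ T(y+y',z+z')=\bigl(T-(y'+z'-\sigma z')\bigr)+E\,\sigma z'-z'y-(z+z')y' \]
has norm at most $\max(c,C^2|E|)\,|T|$. Iterate and pass to the limit.
\end{proof}

\section{Matrices on an annulus}

In this section we prove Theorem B, and then the descent statements for the
Galois action. From now on $r>1$ is irrational and $I=[r,pr]$, so that $I$
contains exactly one $r_n$, which is an interior point. For $P$ defined on
$\{pr\}$ and $U$ invertible on $I$, we write $P*U=U^{-1}P\phi(U)$. This is a right
action. It makes sense for $U\in\GL_d(\RT^I[1/t])$, since $t$ is invertible on
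the two boundary circles. An \emph{elementary matrix} is one that differs from
the identity in a single off-diagonal entry.

\subsection{Trivialization of Frobenius}

\begin{theo}\label{triv}
If $P\in\GL_d(\RT^{\{pr\}})$, then $P*U=1$ for some $U\in\GL_d(\RT^I[1/t])$.
\end{theo}

\begin{proof}
Step 1: the determinant. By Lemma \ref{field}, $\det P=p^i[x](1+h)$ with
$|h|_{pr}<1$. If $u=t^{-i}[x^{-1/(p-1)}]$, then $\phi(u)/u=p^{-i}[x]^{-1}$.
Acting by $\diag(u,1,\dots,1)$, we may assume that $\det P=1+h$. Since
$\RT^{\{pr\}}$ is a field, we then have $P=S\Delta$, where $S$ is a product of
elementary matrices and $\Delta=\diag(1+h,1,\dots,1)$.

Step 2: reduction to $|P-1|_{pr}<1$. Let $r_n\in I$ and $q=p/Q_n\in\RT^I[1/t]$.
By \eqref{eqQ}, $|q-1|_r<1$ and $|q|_{pr}<1$. So for $x\in\bb$, the sequence
$(1-q^{p^m})x$ tends to $0$ on $\{r\}$ and to $x$ on $\{pr\}$. As $\bb$ is dense,
every element of $\RT^{\{pr\}}$ is thus a limit of elements of $\RT^I[1/t]$ that
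tend to $0$ on $\{r\}$. Apply this to the off-diagonal entry of each factor of
$S$. We obtain $U_m\in\GL_d(\RT^I[1/t])$ tending to $S$ on $\{pr\}$ and to $1$ on
$\{r\}$. Then $\phi(U_m)\to1$ on $\{pr\}$, so $P*U_m\to\Delta$, and
$|P*U_m-1|_{pr}<1$ for $m$ large.

Step 3: the case $|P-1|_{pr}<1$. We apply Lemma \ref{newton} with
$\mathcal{A}=\Mat_d(\RT^{\{pr\}})$, $\mathcal{Y}=0$,
$\mathcal{Z}=\Mat_d(\RT^I)$, $\sigma=\phi$, $C=1$ and $c=1/p$. Its hypothesis
can be checked entry by entry. By density and the definition of $|\cdot|_{pr}$,
it suffices to treat $T=p^i[x]$. Since $\et$ is algebraically closed, the
equation $\xi-\xi^p=x$ has a root with $\min(v(\xi),v(\xi^p))=v(x)$: take any
root if $v(x)\leq0$, and $\sum_{j\geq0}x^{p^j}$ otherwise. For $z=p^i[\xi]$, we
have
\[ |z|_I=\max(|z|_{pr},|\phi(z)|_{pr})=|T|_{pr}. \]
The element $[x]-[\xi]+[\xi^p]$ lies in $[x]\atplus$ and vanishes modulo $p$, so
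it lies in $p[x]\atplus$. Hence $|T-z+\phi(z)|_{pr}\leq|T|_{pr}/p$, as required.
The lemma now gives $U=1+z$ with $|z|_I<1$ and $P\phi(U)=U$.
\end{proof}

\subsection{Extension to the Robba ring}

\begin{theo}\label{extend}
If $r\geq r(K)$ and $P\in\GL_d(\RR_K^{\{pr\}})$, then
$P*V\in\GL_d(\RR_K^{[pr,\infty[})$ for some $V\in\GL_d(\RR_K^I)$.
\end{theo}

\begin{proof}
Write $|\cdot|$ for $|\cdot|_{pr}$, and let $\rho=|X_K|<1$. Suppose first that
there is $N\geq1$ such that
\begin{equation}\label{eqN}
P=(1+E)P_0,\quad P_0\in\GL_d(\RR_K^{[pr,\infty[}),\quad
\rho^N|P_0||P_0^{-1}|<1,\quad|E|<\rho^{N-1}.
\end{equation}
Split $\mathcal{A}=\Mat_d(\RR_K^{\{pr\}})$ as $\mathcal{Y}\oplus\mathcal{Z}$,
where $\mathcal{Y}$ involves the powers $X_K^i$ with $i<N$ and $\mathcal{Z}$ those
with $i\geq N$. An element $z\in\mathcal{Z}$ converges on $I$, and
$|\phi(z)|=|z|_r\leq\rho^N|z|$ because $|X_K|_r=\rho^p$. So
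$\sigma z=P_0\phi(z)P_0^{-1}$ defines a map of norm $<1$, and Lemma \ref{newton}
applies with $C=1$. It gives $y$ and $z$ of norm $\leq|E|$ such that
$1+z\in\GL_d(\RR_K^I)$ and
\[ P*(1+z)=(1+y)P_0. \]
The matrix $y$ converges on $[pr,\infty[$, and $|y|_s\leq\rho^{1-N}|y|<1$ for all
$s\geq pr$. Hence $1+y$ is invertible on $[pr,\infty[$, and the theorem holds
for $P$.

If $d=1$, then \eqref{eqN} holds with $N=1$ and $P_0$ the dominant monomial of
$P$. For general $d$, this case lets us assume, after acting by a diagonal
matrix, that $\det P$ is a unit of $\RR_K^{[pr,\infty[}$. Write
$P=S\cdot\diag(\det P,1,\dots,1)$, where $S$ is a product of elementary matrices
over the field $\RR_K^{\{pr\}}$. Truncating their entries to Laurent polynomials
gives matrices $P_0\in\GL_d(\RR_K^{[pr,\infty[})$ arbitrarily close to $P$. Fix
$N$ with $\rho^N|P||P^{-1}|<1$. Then \eqref{eqN} holds once $P_0$ is close enough
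to $P$.
\end{proof}

\subsection{The action of $H_L$}\label{subH}

Let $J\subset\left]1,\infty\right[$ be a compact interval, and write $|\cdot|$
for $|\cdot|_J$. Let $H'$ be an open normal subgroup of $H_L$, and let
$\Tr=\sum_{\tau\in H_L/H'}\tau$. By Galois theory, some $\xi\in\et^{H'}$ has trace
$1$. Replacing $\xi$ by a $p^n$-th root, we may assume that $|[\xi]|<p$. As
$v(\xi)\leq0$, we have $\Tr[\xi]-1\in p[\xi]\atplus$, so $|\Tr[\xi]-1|<1$.
Therefore
\begin{equation}\label{eqalpha}
\alpha=[\xi]/\Tr[\xi]\in(\RT^J)^{H'}\quad\text{satisfies}\quad
\Tr\alpha=1,\quad|\alpha|\leq p.
\end{equation}

\begin{prop}\label{tate}
If $h\mapsto G_h$ is a continuous cocycle $H_L\to\GL_d(\RT^J)$ with
$|G_h-1|\leq p^{-2}$, then there is $V\in\GL_d(\RT^J)$ such that $G_hh(V)=V$ for
all $h\in H_L$.
\end{prop}

\begin{proof}
The formula $h\cdot V=G_hh(V)$ defines a continuous isometric semilinear action
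on $\Mat_d(\RT^J)$. Put $\delta(V)=\sup_h|h\cdot V-V|$. If $\delta(V)>0$, choose
$H'$ such that $|h'\cdot V-V|\leq p^{-2}\delta(V)$ for $h'\in H'$, and take
$\alpha$ as in \eqref{eqalpha}. Let $V'=\sum_\tau\tau\cdot(\alpha V)$, where
$\tau$ runs through representatives of $H_L/H'$. Then
$V'-V=\sum\tau(\alpha)(\tau\cdot V-V)$ has norm $\leq p\delta(V)$. Moreover
$h\cdot V'-V'$ is a sum of terms $\tau\cdot(\alpha(h'\cdot V-V))$ with
$h'\in H'$, so $\delta(V')\leq\delta(V)/p$. Starting from $V=1$, this process
converges to an invariant matrix at distance $\leq1/p$ from $1$.
\end{proof}

\begin{lemm}\label{dense}
The $K_0$-algebra generated by $1/X$ and the $[\eps^{1/p^n}]$ is dense in
$\RT^J_{K_0}$.
\end{lemm}

\begin{proof}
Let $\mathcal{S}$ be its closure and let $H=H_{K_0}$. If
$x\in k[\eps^{1/p^\infty}]$, lift $x^{1/p^n}$ to $y_n\in\mathcal{S}\cap\atplus$;
then $[x]=\lim y_n^{p^n}\in\mathcal{S}$. Also $[\eps-1]^{-1}\in\mathcal{S}$,
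because $|[\eps-1]/X-1|<1$. By continuity, $\mathcal{S}$ contains $[x]$ for all
$x\in\et^H$, so it contains $(\bb)^H$.

Now let $x\in\RT^J_{K_0}$. Since separable elements are dense in $\et$, we can
approximate $x$ by an element $x'\in\bb$ fixed by an open normal subgroup $H'$ of
$H$. With $\alpha$ as in \eqref{eqalpha}, the element
$\Tr(\alpha x')=\Tr([\xi]x')/\Tr[\xi]$ lies in $\mathcal{S}$, and its distance to
$x=\Tr(\alpha x)$ is at most $p|x-x'|$.
\end{proof}

\subsection{The action of $\Gamma_L$}\label{subGamma}

Here $J$ is either $I$ or $\{pr\}$, and $r\geq r(L)$ is large enough for
\eqref{eqtrace} to apply to $L/K_0$. We still write $|\cdot|$ for $|\cdot|_J$. The
index $a$ runs through $\ZZ[1/p]\cap[0,1[$.

\begin{lemm}\label{basis}
Every $x\in\RT_L^J$ is uniquely a sum $\sum_a[\eps^a]f_a$ with $f_a\in\RR_L^J$
tending to $0$, and the norm $\|x\|=\max_a|f_a|$ is equivalent to $|\cdot|$.
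\end{lemm}

\begin{proof}
By \eqref{eqtrace}, we may assume that $L=K_0$. Let $s$ be an endpoint of $J$, and
let $X_n=\phi^{-n}(X)$, so that $|X_n|_s=p^{-1/p^ns}$. Since $s$ is irrational,
the norms of the monomials $X_n^iX^j$, for $0\leq i<p^n$ and $j\in\ZZ$, are
distinct modulo $|K_0^\times|=p^\ZZ$. So for $g_i\in\RR_{K_0}^J$,
\[ \Bigl|\sum_{0\leq i<p^n}X_n^ig_i\Bigr|_s=\max_i|X_n^ig_i|_s
\geq p^{-1}\max_i|g_i|_s. \]
The $X_n^i$ and the $[\eps^{i/p^n}]=(1+X_n)^i$, for $0\leq i<p^n$, are bases of
the same $\ZZ$-module. Hence $p^{-1}\|x\|\leq|x|\leq\|x\|$ for finite sums
$x=\sum[\eps^a]f_a$. These are dense by Lemma \ref{dense}.
\end{proof}

Let $\RR^J_{L,m}=\bigoplus_{p^ma\in\ZZ}[\eps^a]\RR_L^J$, and let $Y_m$ be the
closed sum of the other summands. For $u\in\Zp$, the element $[\eps^u]=(1+X)^u$
is a unit of $\RR_L^J$, and multiplication by it is isometric. It follows that
$\RR^J_{L,m}$ is a ring, that $\RT_L^J=\RR^J_{L,m}\oplus Y_m$ as
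$\RR^J_{L,m}$-modules, and that $\Gamma_L$ preserves this decomposition and the
norm $\|\cdot\|$. Note also that $\phi^m(\RR^J_{L,m})\subset\RR_L^{p^mJ}$. We say
that $\gamma\in\Gamma_L$ has \emph{level} $m$ if $v_p(\chi(\gamma)-1)=m$. Such
elements exist for all large $m$, and they tend to $1$ as $m$ grows.

\begin{prop}\label{sen}
There are $C\geq1$ and $m_0$ such that the following holds for every
$\gamma\in\Gamma_L$ of level $m\geq m_0$.
\begin{enumerate}
\item If $A\in\Mat_d(\RT_L^J)$ and $|A-1|<C^{-2}$, then there is
$V\in\GL_d(\RT_L^J)$ such that $V^{-1}A\gamma(V)$ has entries in $\RR^J_{L,m}$
and is at distance $<1/C$ from $1$.
\item Let $A$ and $A'$ be square matrices over $\RR^J_{L,m}$ at distance $<1/C$
from $1$. Every matrix $Z$ over $\RT_L^J$ with $A\gamma(Z)=ZA'$ has entries in
$\RR^J_{L,m}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $m_0\geq2$ such that every $\gamma$ of level $\geq m_0$ fixes $L_0'$ and
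satisfies $|\gamma(X_L)/X_L-1|\leq p^{-2}$. Then $|\gamma(f)-f|\leq p^{-2}|f|$ for
all $f\in\RR_L^J$.

We claim that $\gamma-1$ is bijective on $Y_m$, and that its inverse has norm
$\leq p$ for $\|\cdot\|$. It suffices to prove this on the sum of the
$[\eps^a]\RR_L^J$ for which $a$ has denominator exactly $p^j$, for each $j>m$. The
element $\gamma'=\gamma^{p^{j-m}}$ has level $j$, so $u=a(\chi(\gamma')-1)$ lies
in $\Zp^\times$, and
\[ (\gamma'-1)([\eps^a]f)
=[\eps^a]\bigl(([\eps^u]-1)f+[\eps^u](\gamma'(f)-f)\bigr). \]
Now $[\eps^u]-1\in X\cdot\Zp[\![X]\!]^\times$ has an inverse of norm $\leq p$,
while the second term has norm $\leq p^{-2}|f|$. So $\gamma'-1$ has an inverse of
norm $\leq p$ on each $[\eps^a]\RR_L^J$. The claim follows from
$(\gamma-1)^{-1}=(1+\gamma+\dots+\gamma^{p^{j-m}-1})(\gamma'-1)^{-1}$.

By Lemma \ref{basis}, there is thus $C\geq1$, independent of $\gamma$ and $m$,
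such that every $T\in\RT_L^J$ is uniquely $y+z-\gamma(z)$ with $y\in\RR^J_{L,m}$
and $z\in Y_m$, and such that $|y|,|z|\leq C|T|$. Part (1) is then Lemma
\ref{newton} with $\sigma=\gamma$ and $V=1+z$. In part (2), the component $Z'$ of
$Z$ along $Y_m$ also satisfies $A\gamma(Z')=Z'A'$. If $Z'\neq0$, we get the
contradiction
\[ |Z'|\leq C\,|\gamma(Z')-Z'|=C\,|Z'(A'-1)-(A-1)\gamma(Z')|<|Z'|. \qedhere \]
\end{proof}

\section{The $B$-pairs}

We now define the functor $\DD\mapsto W(\DD)$, and show that it is fully faithful
and essentially surjective.

\subsection{The $B$-pair of a $(\phi,\Gamma)$-module}

\begin{defi}
A \emph{$B$-pair} $W$ consists of a finite free $\be$-module $W_e$ with a
continuous semilinear action of $G_K$, and a $G_K$-stable $\bdr^+$-lattice
$W_{dR}^+$ in $\bdr\otimes_{\be}W_e$. A morphism $W\to W'$ is an equivariant
$\be$-linear map $W_e\to W'_e$ whose extension to $\bdr$ sends the first lattice
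into the second.
\end{defi}

If $y\in\RT[1/t]\otimes_{\be}W_e$, then $\iota_n(y)\in\bdr\otimes_{\be}W_e$ is
defined for $n$ large, by Lemma \ref{lembe}.

\begin{prop}\label{WD}
Let $\DD$ be a $(\phi,\Gamma)$-module with basis $\ee$, and put
$W_e(\DD)=(\RT[1/t]\otimes_{\RR_K}\DD)^{\phi=1}$.
\begin{enumerate}
\item The $\be$-module $W_e(\DD)$ is free, and
$\RT[1/t]\otimes_{\be}W_e(\DD)=\RT[1/t]\otimes_{\RR_K}\DD$.
\item For $n$ large, the lattice $W_{dR}^+(\DD)$ spanned by $\iota_n(\ee)$ depends
neither on $n$ nor on $\ee$.
\item $W(\DD)=(W_e(\DD),W_{dR}^+(\DD))$ is a $B$-pair.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ and $G_g$ be the matrices of $\DD$, and take $r$ large. Theorem
\ref{triv} gives $U\in\GL_d(\RT^I[1/t])$ with $U=P\phi(U)$. By Lemma
\ref{spread}, applied to $U$ and to $U^{-1}$, we have $U\in\GL_d(\RT[1/t])$. So
$\ee U$ is a $\phi$-invariant basis of $\RT[1/t]\otimes\DD$, and (1) follows from
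Lemma \ref{lembe}. For $n$ large, $\iota_n$ sends any given element of
$\GL_d(\RR_K)$ into $\GL_d(\bdr^+)$. Together with
$\iota_n(\ee)=\iota_{n+1}(\ee)\,\iota_{n+1}(P)$, this gives (2). The lattice is
stable because $g(\iota_n(\ee))=\iota_n(\ee)\,\iota_n(G_g)$. Finally, the matrix
of $g$ in the basis $\ee U$ is $U^{-1}G_g\,g(U)$, which is continuous in $g$ by
Lemma \ref{lembe}.
\end{proof}

This is the functor of \cite[\S 2.2]{Ber08}.

\begin{prop}\label{ff}
The functor $\DD\mapsto W(\DD)$ is fully faithful.
\end{prop}

\begin{proof}
By Proposition \ref{WD}, a morphism $W(\DD)\to W(\DD')$ extends uniquely to a
linear map $f:\RT[1/t]\otimes\DD\to\RT[1/t]\otimes\DD'$, which commutes with
$\phi$ and $G_K$. We have to show that $f(\DD)\subset\DD'$. Choose bases and
write $f(\ee)=\ee'Z$, so that
\[ Z=P'\phi(Z)P^{-1},\qquad G'_g\,g(Z)=ZG_g. \]
Take $r$ large. Since $f$ respects the lattices, $Z$ has entries in $\RT^I$ by
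Lemma \ref{poles}. The second relation shows that $Z$ is fixed by $H_K$. Apply
Proposition \ref{sen}\,(2) with $L=K$ and $\gamma$ of level $m$ so large that
$G_\gamma$ and $G'_\gamma$ are close enough to $1$. We find that $\phi^m(Z)$ has
entries in $\RR_K^{p^mI}$. So does $Z$, by the first relation iterated $m$ times.
By Lemma \ref{spread} on $p^mI$, the entries of $Z$ lie in $\RR_K$.
\end{proof}

\subsection{Construction of $(\phi,\Gamma)$-modules}

Let $W$ be a $B$-pair and $\ww$ a basis of $W_e$, and write $g(\ww)=\ww M_g$.

\begin{defi}
A \emph{frame} of $W$ on $I$ is a matrix $U\in\GL_d(\RT^I[1/t])$ such that
$\ww\,\iota_n(U)$ is a basis of $W_{dR}^+$, where $r_n\in I$. The \emph{matrices
of the frame} are $P=U^{-1}\phi(U)\in\GL_d(\RT^{\{pr\}})$ and
$G_g=U^{-1}M_g\,g(U)$.
\end{defi}

These are the matrices of $\phi$ and $g$ in the basis $\ww U$, and they satisfy
\eqref{eqcoc}. We shall modify frames in two ways. If $V\in\GL_d(\RT^I)$, then
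$UV$ is a frame, with matrices $P*V$ and $V^{-1}G_g\,g(V)$. The \emph{shift}
$\phi(U)$ is a frame on $pI$, with matrices $\phi(P)$ and $\phi(G_g)$.

\begin{lemm}\label{frame}
Frames exist. For every frame, $g\mapsto G_g$ is a continuous map
$G_K\to\GL_d(\RT^I)$.
\end{lemm}

\begin{proof}
As $\bdr^+$ is a discrete valuation ring, $W_{dR}^+$ has a basis $\ww T$, where
$T$ is upper triangular with powers of $\iota_n(t)$ on the diagonal. A
$t$-adically small change of the entries above the diagonal does not change the
lattice. So we may assume that $T=\iota_n(U)$, where $U$ is upper triangular over
$\RT^I[1/t]$ with powers of $t$ on the diagonal. This $U$ is a frame.

For any frame, $\iota_n(G_g)\in\GL_d(\bdr^+)$ because the lattice is stable, so
$G_g\in\GL_d(\RT^I)$ by Lemma \ref{poles}. The map $g\mapsto t^jG_g$ is continuous
for some $j$ by Lemma \ref{lembe}, and so is $g\mapsto G_g$ by Lemma \ref{poles}.
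\end{proof}

\begin{prop}\label{surj}
There is a $(\phi,\Gamma)$-module $\DD$ such that $W\simeq W(\DD)$.
\end{prop}

\begin{proof}
We start from any frame and improve it. At each stage, $I$, $U$, $P$ and $G_g$
refer to the current frame.

Step 1: descent to $\RT_L$. Choose a finite Galois extension $L/K$ such that
$|G_g-1|_I\leq p^{-2}$ for $g\in G_L$. Shifting preserves this bound. So we may
assume that $r\geq r(K)$, and that $r$ is large enough for \S\ref{subGamma} to
apply to $L$ and for \eqref{eqtrace} to apply to $L/K$. By Proposition
\ref{tate}, we can arrange that $G_h=1$ for $h\in H_L$. As $H_L$ is normal in
$G_K$, \eqref{eqcoc} shows that $P$ and all the $G_g$ are fixed by $H_L$, and that
$G_g$ depends only on the image of $g$ in $G_K/H_L$.

Step 2: descent to $\RR_L$. Take $C$ and $m_0$ as in Proposition \ref{sen}, large
enough for both $J=I$ and $J=\{pr\}$. Choose $\gamma\in\Gamma_L$ of level
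$m\geq m_0$ with $|G_\gamma-1|_I<C^{-2}$. By part (1) of that proposition, we can
arrange that $G_\gamma$ has entries in $\RR^I_{L,m}$ and that
$|G_\gamma-1|_I<1/C$. The element $\gamma$ is central in $G_K/H_L$, since
$[G_K,G_L]\subset G_L\cap\ker\chi$. Hence \eqref{eqcoc} gives
\[ G_\gamma\,\gamma(G_g)=G_g\,g(G_\gamma),\qquad
G_\gamma\,\gamma(P)=P\,\phi(G_\gamma). \]
The matrices $g(G_\gamma)$ and $\phi(G_\gamma)$ have entries in $\RR^I_{L,m}$ and
$\RR^{\{pr\}}_{L,m}$ respectively, and are at distance $<1/C$ from $1$. By part
(2), the $G_g$ have entries in $\RR^I_{L,m}$ and $P$ has entries in
$\RR^{\{pr\}}_{L,m}$. After $m$ shifts, they have entries in $\RR_L^I$ and
$\RR_L^{\{pr\}}$.

Step 3: descent to $\RR_K$. The $\RR_L^I$-module $\mathcal{N}$ with basis $\ww U$
is stable under $G_K$ and fixed by $H_L$. By \eqref{eqtrace},
$\mathcal{N}=\bigoplus b_i\mathcal{N}^{H_K}
=\RR_L^I\otimes_{\RR_K^I}\mathcal{N}^{H_K}$. The module $\mathcal{N}^{H_K}$ is
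free, being a submodule of a finite free module over the principal ideal domain
$\RR_K^I$. Changing the frame by an element of $\GL_d(\RR_L^I)$, we can therefore
arrange that $G_h=1$ for $h\in H_K$. As in Step 1, $P$ and the $G_g$ are then fixed
by $H_K$. So the $G_g$ have entries in $\RR_K^I$, and $P$ is an invertible matrix
over the field $\RR_K^{\{pr\}}$.

Step 4: extension. By Theorem \ref{extend}, we can also arrange that
$P\in\GL_d(\RR_K^{[pr,\infty[})$. Apply Lemma \ref{spread} to the relations
\[ G_g=P\,\phi(G_g)\,g(P)^{-1},\qquad U=\phi(U)P^{-1},\qquad
U^{-1}=P\phi(U^{-1}). \]
It shows that the $G_g$ have entries in $\RR_K^{[r,\infty[}$ and that
$U\in\GL_d(\RT^{[r,\infty[}[1/t])$. The first relation also shows, by induction on
$j$, that $g\mapsto G_g$ is continuous on each $p^jI$. Hence the $\RR_K$-span
$\DD$ of $\ee=\ww U$ is a $(\phi,\Gamma)$-module, and
$\RT[1/t]\otimes\DD=\RT[1/t]\otimes W_e$. Taking $\phi$-invariants gives
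$W_e(\DD)=W_e$. Finally, $\iota_n(\ee)$ spans $W_{dR}^+$ when $r_n\in I$. It does so
for all larger $n$ as well, since $\iota_n(\ee)=\iota_{n+1}(\ee)\,\iota_{n+1}(P)$
and $P$ is invertible on $[pr,\infty[$. So $W_{dR}^+(\DD)=W_{dR}^+$.
\end{proof}

\begin{theo}\label{main}
The functor $\DD\mapsto W(\DD)$ is an equivalence from the
$(\phi,\Gamma)$-modules over $\RR_K$ to the $B$-pairs. If $W$ is a $B$-pair, then
\[ \widetilde{\DD}(W)=\{y\in\RT[1/t]\otimes_{\be}W_e\ :\
\iota_n(y)\in W_{dR}^+\text{ for all large }n\} \]
contains a unique $(\phi,\Gamma)$-module $\DD(W)$ such that
$\RT\otimes_{\RR_K}\DD(W)=\widetilde{\DD}(W)$, and $W\mapsto\DD(W)$ is a
quasi-inverse.
\end{theo}

\begin{proof}
The first assertion follows from Propositions \ref{ff} and \ref{surj}. Lemma
\ref{poles}, applied to coordinates in a basis of $\DD$, shows that
$\widetilde{\DD}(W(\DD))=\RT\otimes\DD$. Hence $\DD(W)$ exists, and $\DD$ is a
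possible choice for $\DD(W(\DD))$. If $\DD_1$ and $\DD_2$ are two choices for
$\DD(W)$, then $W(\DD_1)=W=W(\DD_2)$. By Proposition \ref{ff}, the identity of
$\RT[1/t]\otimes W_e$ maps $\DD_1$ onto $\DD_2$.
\end{proof}

This characterization of $\DD(W)$ is its definition in \cite[\S 2.2]{Ber08}, so
Theorem A is proved.

\appendix

\section{List of notation}

The symbols are grouped by the place where they are defined.

\S 1.1: $H_L$, $\Gamma_L$, $\et$, $\eps$, $v$, $\atplus$, $\bb$, $|\cdot|_s$,
$|\cdot|_J$, $\RT^J$, $\RT^J_L$, $\RT$, $X$, $Q_n$, $t$, $r_n$, $\iota_n$,
$\bmax^+$, $\be$, $x^\pm$.

\S 1.2: $\BB_L^\dagger$, $X_L$, $L_0'$, $r(L)$, $\RR_L^J$, $\RR_K$, $\Tr$, $b_i$,
$P$, $G_g$.

\S 2: $I$, $P*U$, $\|\cdot\|$, $\RR^J_{L,m}$, $Y_m$.

\S 3: $W_e$, $W_{dR}^+$, $W(\DD)$, $M_g$, $\widetilde{\DD}(W)$, $\DD(W)$.

\end{document}
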